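\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\, \cdot \, }
\newcommand{\tp}{\operatorname{Tp}}
\newcommand{\maclS}{\mathcal S}
\newcommand{\maclG}{\mathcal G}
\newcommand{\mascB}{\mathscr B}
\newcommand{\mascP}{\mathscr P}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainprime}{Theorem \ref{Thm:Main}$'$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Liftings for ultra-modulation spaces]
{A short proof of the lifting theorem for ultra-modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abdeljawad, Coriasco and Toft
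that the Toeplitz operator $\tp _\phi (\omega _0)$ is an isomorphism
from $M^{p,q}_{(\omega )}$ onto $M^{p,q}_{(\omega /\omega _0)}$, for
subexponential weights, Gelfand-Shilov windows and all
$p,q\in (0,\infty ]$. On the phase space, the operator is represented by
the identity plus a skew-adjoint integral operator, and this sum is
inverted on weighted $L^2$ spaces by a Neumann series. No
pseudo-differential calculus, frames or spectral invariance theorems
are used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

A lifting in a scale of function spaces is an explicit isomorphism which
changes the weight and keeps the other parameters. The Bessel potentials
between Sobolev spaces are the model case. They are easy to invert, being
multiplications on the Fourier transform side. For modulation spaces the
weight lives on the phase space, and the natural candidate is the Toeplitz
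operator $\tp _\phi (\omega _0)=V_\phi ^*\omega _0V_\phi$, where $V_\phi$
is the short-time Fourier transform. (The notation is explained in Section
\ref{sec1}.) Multiplication by $\omega _0$ does not in general preserve the
range of $V_\phi$, and so there is no obvious inverse.

Gr\"ochenig and Toft proved the lifting property of $\tp _\phi (\omega _0)$
for polynomially moderate weights in \cite{GrTo1}, using a theorem of Bony
and Chemin \cite{BoCh}. In \cite{GrTo2} they allowed subexponential growth,
under a radial symmetry condition on $\omega _0$. Abdeljawad, Coriasco and
Toft \cite{AbCoTo} removed the symmetry condition and included Lebesgue
exponents below $1$. Their proof has the following steps.
\begin{enumerate}
\item A calculus of confined Gevrey symbols is developed, and an evolution
equation is solved in it. This gives mutually inverse pseudo-differential
operators of prescribed orders.

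\item With $\vartheta =\omega _0^{1/2}$, positivity and duality show that
$\tp _\phi (\omega _0)$ is bijective from $M^2_{(\vartheta )}$ to
$M^2_{(1/\vartheta )}$.

\item The operators in (1) and a Wiener lemma for Gevrey symbols identify
the inverse as a pseudo-differential operator.

\item Continuity theorems for such operators carry the result to the other
modulation spaces.
\end{enumerate}

Toft, Pfeuffer and Teofanov \cite{ToPfTe} extended these results to further
modulation spaces. The work closest to ours in method is that of Balazs and
Gr\"ochenig \cite{BaGr} on frame multipliers, the discrete counterparts of
Toeplitz operators, for $1\le p\le \infty$. They avoid pseudo-differential
operators by working with weighted Gram matrices. Their proof keeps step
(2), and then relies on the theory of localized frames and on
inverse-closed matrix algebras.

We give a direct proof of the main theorem of \cite{AbCoTo}, which is the
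following.

\begin{thm}\label{Thm:Main}
Let $s\ge 1$, $\omega ,\omega _0\in \mascP _{E,s}^0(\rr {2d})$,
$p,q\in (0,\infty ]$ and $\phi \in \maclS _s(\rr d)\setminus 0$. Then
$\tp _\phi (\omega _0)$ maps $M^{p,q}_{(\omega )}(\rr d)$ isomorphically
onto $M^{p,q}_{(\omega /\omega _0)}(\rr d)$.
\end{thm}

Let $\nm \phi {L^2}=1$, and put $V=V_\phi$, $P=VV^*$ and
$T=\tp _\phi (\omega _0)$. The proof rests on the observation that the
operator
$$
S=\vartheta ^{-1}P\vartheta -\vartheta P\vartheta ^{-1},
\qquad \vartheta =\omega _0^{1/2},
$$
satisfies
\begin{equation}\label{Eq:Key}
(I+S)\vartheta V=\vartheta ^{-1}VT
\qquad \text{and}\qquad
V^*\vartheta (I-S)=TV^*\vartheta ^{-1}.
\end{equation}
Since $S$ is skew-adjoint, $I\pm S$ is invertible on $L^2(\rr {2d})$. It
remains so when a slowly varying weight is inserted, and the resulting
weighted $L^2$ norms determine all the modulation space quasi-norms. Thus
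steps (1)--(4) are replaced by \eqref{Eq:Key} and two short lemmas, both
proved in full. The argument treats $s=1$ together with $s>1$, and $p,q<1$
together with $p,q\ge 1$. It requires no smoothness of the weights, and it
gives a formula for the inverse.

The tools have classical origins. Adding to the identity the difference
between a projection and its adjoint is the device of Kerzman and Stein
\cite{KeSt}, from the study of the Szeg\H o projection. Conjugation by a
slowly varying exponential is the method of Combes and Thomas \cite{CoTh};
see also Jaffard \cite{Ja} for matrices. Lemma \ref{Lemma:Norms} is a
variant of the amalgam estimates in \cite{GaSa,To2,ToPfTe}, proved by an
absorption argument familiar from maximal function theory \cite{FeSt,Pe}.
The splitting $\omega _0=\vartheta ^2$ is already used in \cite{GrTo1}.
What appears to be new is the reduction of the lifting problem to
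\eqref{Eq:Key}. We do not reprove the one-parameter groups of
\cite{AbCoTo}, or the variants given there for rougher windows.

Section \ref{sec1} fixes notation and lists the standard facts that we use.
The two lemmas are proved in Section \ref{sec2}. In Section \ref{sec3} we
deduce Theorem \ref{Thm:Main}, together with its version for more general
modulation spaces. Section \ref{sec4} shows by an example that exponential
weights cannot be allowed.

\section{Preliminaries}\label{sec1}

Throughout, $s\ge 1$ is fixed and $X,Y,Z$ denote points in $\rr {2d}$. We
write $A\lesssim B$ if $A\le CB$ for a constant $C$ which does not depend on
these points or on the function being estimated. We write $A\asymp B$ if
$A\lesssim B\lesssim A$. A function is identified with the operator of
multiplication by it.

\subsection{Weight functions}
Put $e_r(X)=e^{-r|X|^{1/s}}$ for $r\in \mathbf R$. Since $|\cdo |^{1/s}$ is
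subadditive,
\begin{equation}\label{Eq:Subadd}
e_\ep (X-Y)\le \frac {e_\ep (X-Z)}{e_\ep (Y-Z)}\le e_{-\ep}(X-Y),
\qquad \ep >0.
\end{equation}
The class $\mascP _{E,s}^0(\rr {2d})$ consists of the positive measurable
functions $\omega$ such that
\begin{equation}\label{Eq:Moderate}
\omega (X)\lesssim \omega (Y)e_{-\ep}(X-Y)
\qquad \text{for every } \ep >0.
\end{equation}
It is closed under products and real powers.

Let $L^2_{(w)}$ be the space with norm $\nm {wF}{L^2}$, and set
$$
\maclG =\bigcap _{\ep >0}L^2_{(e_\ep )}(\rr {2d}),
\qquad
N_\ep F(Z)=\nm {e_\ep (\cdo -Z)F}{L^2}.
$$
We call $N_\ep F(Z)$ the \emph{local $L^2$ norm} of $F$ at $Z$. By
\eqref{Eq:Subadd} it is finite when $F\in \maclG$ and $\ep >0$. By
\eqref{Eq:Moderate}, multiplication by a weight in $\mascP _{E,s}^0$
preserves $\maclG$.

\subsection{Gelfand-Shilov spaces and the short-time Fourier transform}
The space $\maclS _s(\rr d)$ consists of the smooth $f$ with
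$|x^\beta \partial ^\alpha f(x)|\le
Ch^{|\alpha +\beta |}(\alpha !\beta !)^s$ for some $C,h>0$ and all
$\alpha ,\beta$ and $x$. It carries the usual inductive limit topology. Its
dual is $\maclS _s'(\rr d)$, and $(\cdo ,\cdo )$ denotes the extension of
the $L^2$ scalar product. The elements of a bounded set in
$\maclS _s(\rr {2d})$ are dominated by a fixed multiple of $e_r$ for some
$r>0$, so that $\maclG \subseteq \maclS _s'(\rr {2d})$.

For $\phi \in \maclS _s(\rr d)$, $f\in \maclS _s'(\rr d)$ and $X=(x,\xi )$,
let
$$
\phi _X=(2\pi )^{-d/2}e^{i\langle \cdo ,\xi \rangle}\phi (\cdo -x),
\qquad
V_\phi f(X)=(f,\phi _X).
$$
We use the following standard facts; see \cite{GrZi,To1} and
\cite[Section 1]{To2}.

\begin{prop}\label{Prop:STFT}
Let $\phi ,g\in \maclS _s(\rr d)$ and $f\in \maclS _s'(\rr d)$. Then:
\begin{enumerate}
\item $V_\phi$ is continuous from $\maclS _s(\rr d)$ to
$\maclS _s(\rr {2d})$; in particular, $|V_\phi g|\lesssim e_r$ for some
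$r>0$;

\item $V_\phi f$ is continuous, and $e_\ep V_\phi f$ is bounded for every
$\ep >0$; in particular, $V_\phi f\in \maclG$;

\item $(V_\phi f,V_\phi g)=\nm \phi {L^2}^2(f,g)$.
\end{enumerate}
\end{prop}

From now on we fix $\phi \in \maclS _s(\rr d)$ with $\nm \phi {L^2}=1$ and
write $V=V_\phi$. Define $V^*\colon \maclG \to \maclS _s'(\rr d)$ by
$(V^*F,g)=(F,Vg)$, and let $P=VV^*$. Then $P$ maps $\maclG$ into itself,
and (3) gives
\begin{equation}\label{Eq:Inversion}
V^*V=I,\qquad PV=V,\qquad V^*P=V^*.
\end{equation}
Since $PF(X)=(F,V\phi _X)$, the operator $P$ has the integral kernel
$K(X,Y)=(\phi _Y,\phi _X)$, whose modulus is
$(2\pi )^{-d/2}|V\phi (X-Y)|$. By (1) we may therefore fix $r>0$ such that
\begin{equation}\label{Eq:Kernel}
K(X,Y)=\overline {K(Y,X)}
\qquad \text{and}\qquad
|K(X,Y)|\lesssim e_{3r}(X-Y).
\end{equation}

\subsection{Modulation spaces}
For $p,q\in (0,\infty ]$, let $\nm F{L^{p,q}}$ be the $L^q$ quasi-norm of
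$\xi \mapsto \nm {F(\cdo ,\xi )}{L^p}$. For
$\omega \in \mascP _{E,s}^0(\rr {2d})$, the modulation space
$M^{p,q}_{(\omega )}(\rr d)$ is the set of $f\in \maclS _s'(\rr d)$ for which
$$
\nm f{M^{p,q}_{(\omega )}}=\nm {\omega Vf}{L^{p,q}}
$$
is finite. We write $M^p_{(\omega )}=M^{p,p}_{(\omega )}$. It is well known
that another window gives the same space and an equivalent quasi-norm; see
also Remark \ref{Rem:Window}.

In \cite{AbCoTo} the window is taken in the smaller Gelfand-Shilov space
$\Sigma _1$, and $f$ in the larger space $\Sigma _1'$. This defines the same
space, because $M^{p,q}_{(\omega )}\subseteq M^\infty _{(\omega )}\subseteq
\maclS _s'$ also with that definition (see \cite{To2}).

\subsection{Toeplitz operators}
For $\omega _0\in \mascP _{E,s}^0(\rr {2d})$, the Toeplitz operator is
defined by
$$
(\tp _\phi (\omega _0)f,g)=(\omega _0Vf,Vg),
\qquad f\in \maclS _s'(\rr d),\ g\in \maclS _s(\rr d).
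$$
The right-hand side is an absolutely convergent integral, and
$\tp _\phi (\omega _0)=V^*\omega _0V$ maps $\maclS _s'(\rr d)$ into itself.
Rescaling $\phi$ multiplies this operator by a positive constant, so our
normalisation of $\phi$ is no restriction.

\section{Estimates for local $L^2$ norms}\label{sec2}

We first show that modulation space quasi-norms can be computed from local
$L^2$ norms. The number $r$ is the one in \eqref{Eq:Kernel}.

\begin{lemma}\label{Lemma:Norms}
Let $\omega _1,\omega _2\in \mascP _{E,s}^0(\rr {2d})$,
$p,q\in (0,\infty ]$ and $0<\ep \le r$. Then
$$
\nm {\omega _1N_\ep (\omega _2Vf)}{L^{p,q}}\asymp
\nm f{M^{p,q}_{(\omega _1\omega _2)}},
\qquad f\in \maclS _s'(\rr d),
$$
where infinite values are allowed.
\end{lemma}

\begin{proof}
Let $F=\omega _2Vf$ and $H=e_\ep (\cdo -Z)F$, so that
$\nm H{L^2}=N_\ep F(Z)<\infty$. From $Vf=PVf$, together with
\eqref{Eq:Subadd}, \eqref{Eq:Moderate} and \eqref{Eq:Kernel}, we get for
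every $X$
$$
|H(X)|\le \int
\frac {e_\ep (X-Z)\, \omega _2(X)}{e_\ep (Y-Z)\, \omega _2(Y)}
\, |K(X,Y)H(Y)|\, dY
\lesssim (e_r*|H|)(X)\lesssim \nm H{L^2}.
$$
The choice $X=Z$ gives $|F|\lesssim N_\ep F$, and hence one of the two
inequalities.

For the other one, let $\rho =\min (1,p,q)$. The same bound gives
$$
\nm H{L^2}^2\le \nm H{L^\infty}^{2-\rho}\int |H|^\rho \, dX
\lesssim \nm H{L^2}^{2-\rho}\int |H|^\rho \, dX.
$$
Since $\nm H{L^2}$ is finite, it follows that
$(N_\ep F)^\rho \lesssim e_{\rho \ep}*|F|^\rho$. By \eqref{Eq:Moderate} for
$\omega _1$,
\begin{equation}\label{Eq:Conv}
(\omega _1N_\ep F)^\rho \lesssim e_{\rho \ep /2}*|\omega _1F|^\rho .
\end{equation}
As $p/\rho ,q/\rho \ge 1$, Minkowski's inequality shows that convolution
with an $L^1$ function is bounded on $L^{p/\rho ,q/\rho}$. Hence
$\nm {\omega _1N_\ep F}{L^{p,q}}\lesssim \nm {\omega _1F}{L^{p,q}}$.
\end{proof}

\begin{rem}\label{Rem:Window}
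The lemma also gives independence of the window. If
$\psi \in \maclS _s(\rr d)\setminus 0$, then $V_\psi f(X)=(Vf,V\psi _X)$.
Proposition \ref{Prop:STFT} (1) and the Cauchy-Schwarz inequality give
$|V_\psi f|\lesssim N_\ep (Vf)$ for small $\ep$. Thus
$\nm {\omega V_\psi f}{L^{p,q}}\lesssim \nm {\omega Vf}{L^{p,q}}$, and the
roles of $\phi$ and $\psi$ can be interchanged.
\end{rem}

Next we show that adding a skew-adjoint operator with decaying kernel to
the identity does not change local $L^2$ norms by more than a constant
factor. We use Young's inequality in the following form: an operator whose
kernel is dominated by $k(X-Y)$ has norm at most $\nm k{L^1}$ on $L^2$.

\begin{lemma}\label{Lemma:Skew}
Let $S$ be an integral operator on $\rr {2d}$ whose kernel satisfies
$$
S(X,Y)=-\overline {S(Y,X)}
\qquad \text{and}\qquad
|S(X,Y)|\le Ce_{2r}(X-Y).
$$
Then $I+S$ is bijective on $\maclG$, and for all sufficiently small $\ep >0$,
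$$
N_\ep ((I+S)F)\asymp N_\ep F,\qquad F\in \maclG .
$$
\end{lemma}

\begin{proof}
The operator $S$ is bounded and skew-adjoint on $L^2$. Hence $I+S$ is
invertible on $L^2$, and its inverse has norm at most $1$.

Let $w=e_\ep (\cdo -Z)$. By \eqref{Eq:Subadd} we have
$|w(X)/w(Y)-1|\le e_{-\ep}(X-Y)-1$, and so
$$
\nm {wSw^{-1}-S}{L^2\to L^2}\le C\nm {(e_{-\ep}-1)e_{2r}}{L^1}.
$$
By dominated convergence there is an $\ep _0\in (0,r]$ such that the
right-hand side is at most $1/2$ for $0<\ep \le \ep _0$. For such $\ep$ and
every $Z$, the Neumann series shows that $I+wSw^{-1}$ is invertible on
$L^2$, with inverse of norm at most $2$. In other words, $I+S$ is bijective
on $L^2_{(w)}$, and
$$
\tfrac 12\nm {wF}{L^2}\le \nm {w(I+S)F}{L^2}
\le \big (\tfrac 32+\nm S{L^2\to L^2}\big )\nm {wF}{L^2}.
$$
This is the asserted equivalence.

Taking $Z=0$, we see that $I+S$ is bijective on each of the spaces
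$L^2_{(e_\ep )}$, $0<\ep \le \ep _0$. They are all contained in
$L^2_{(e_{\ep _0})}$, so the inverses agree on their intersection $\maclG$.
Hence $I+S$ is bijective on $\maclG$.
\end{proof}

\section{Lifting properties for Toeplitz operators}\label{sec3}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $\vartheta =\omega _0^{1/2}$, $T=V^*\vartheta ^2V$ and
$S=\vartheta ^{-1}P\vartheta -\vartheta P\vartheta ^{-1}$. The kernel of $S$
is
$$
S(X,Y)=\left (\frac {\vartheta (Y)}{\vartheta (X)}
-\frac {\vartheta (X)}{\vartheta (Y)}\right )K(X,Y).
$$
By \eqref{Eq:Moderate} and \eqref{Eq:Kernel}, Lemma \ref{Lemma:Skew} applies
to both $S$ and $-S$. By \eqref{Eq:Inversion} we have, on
$\maclS _s'(\rr d)$ and on $\maclG$ respectively,
\begin{align}
(I+S)\vartheta V
&=\vartheta V+\vartheta ^{-1}P\vartheta ^2V-\vartheta PV
=\vartheta ^{-1}VT,
\label{Eq:Left}
\\
V^*\vartheta (I-S)
&=V^*\vartheta -V^*P\vartheta +V^*\vartheta ^2P\vartheta ^{-1}
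=TV^*\vartheta ^{-1}.
\label{Eq:Right}
\end{align}

Given $g\in \maclS _s'(\rr d)$, choose $F\in \maclG$ with
$(I-S)F=\vartheta ^{-1}Vg$. Then \eqref{Eq:Right} gives
$T(V^*\vartheta ^{-1}F)=V^*Vg=g$. Hence $T$ maps $\maclS _s'(\rr d)$ onto
itself.

Next fix a small $\ep >0$, and let $f\in \maclS _s'(\rr d)$. By
\eqref{Eq:Left} and Lemma \ref{Lemma:Skew},
$$
N_\ep (\vartheta ^{-1}VTf)\asymp N_\ep (\vartheta Vf).
$$
Multiply by $\omega /\vartheta$ and take $L^{p,q}$ quasi-norms. Lemma
\ref{Lemma:Norms}, with $\omega _1=\omega /\vartheta$ and
$\omega _2=\vartheta ^{\mp 1}$, turns this into
$$
\nm {Tf}{M^{p,q}_{(\omega /\omega _0)}}\asymp \nm f{M^{p,q}_{(\omega )}},
\qquad f\in \maclS _s'(\rr d).
$$
In particular, $Tf\in M^{p,q}_{(\omega /\omega _0)}$ if and only if
$f\in M^{p,q}_{(\omega )}$. Together with the surjectivity on
$\maclS _s'(\rr d)$, this proves the theorem.
\end{proof}

\begin{rem}
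It follows from \eqref{Eq:Left} that $T$ is also injective on
$\maclS _s'(\rr d)$, and that
$$
\tp _\phi (\omega _0)^{-1}
=V^*\vartheta ^{-1}(I+S)^{-1}\vartheta ^{-1}V.
$$
\end{rem}

The proof applies unchanged to more general modulation spaces. Let $\mascB$
be a solid quasi-Banach function space on $\rr {2d}$. Here solid means that
$|F|\le |G|$ and $G\in \mascB$ imply $F\in \mascB$ and
$\nm F\mascB \lesssim \nm G\mascB$. Let $M(\omega ,\mascB )$ be the set of
$f\in \maclS _s'(\rr d)$ with $\omega Vf\in \mascB$, quasi-normed by
$\nm {\omega Vf}\mascB$.

\begin{mainprime}
Let $s$, $\omega$, $\omega _0$ and $\phi$ be as in Theorem \ref{Thm:Main}.
Suppose that for some $\rho \in (0,1]$ and every $\delta >0$,
\begin{equation}\label{Eq:BCond}
\nm {(e_\delta *|F|^\rho )^{1/\rho}}\mascB \lesssim \nm F\mascB ,
\qquad F\in \mascB .
\end{equation}
Then $\tp _\phi (\omega _0)$ maps $M(\omega ,\mascB )$ isomorphically onto
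$M(\omega /\omega _0,\mascB )$.
\end{mainprime}

\begin{proof}
Apart from solidity, the only property of $L^{p,q}$ used above is
\eqref{Eq:BCond}, which was applied to \eqref{Eq:Conv}.
\end{proof}

Condition \eqref{Eq:BCond} holds for every mixed Lebesgue space with respect
to a basis of $\rr {2d}$, when $\rho$ is the minimum of $1$ and the
exponents. It holds with $\rho =1$ when
$\nm {k*F}\mascB \lesssim \nm {vk}{L^1}\nm F\mascB$ for some
$v\in \mascP _{E,s}^0(\rr {2d})$. This covers the invariant BF-spaces of
\cite{AbCoTo} with respect to such $v$. The corresponding statement in the
first arXiv version of \cite{AbCoTo} does not display a restriction on $v$,
but the next section shows that one is needed.

\section{An example with an exponential weight}\label{sec4}

Let $d=1$, $\phi (x)=\pi ^{-1/4}e^{-x^2/2}$,
$\omega _0(x,\xi )=2+\cos x$ and $\omega (x,\xi )=e^{2|\xi |}$. For $s=1$,
the weight $\omega$ satisfies the inequality in \eqref{Eq:Moderate} for
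some, but not for every, $\ep >0$. By Plancherel's formula,
$\tp _\phi (\omega _0)$ acts on $L^2(\mathbf R)$ as multiplication by
$$
m(x)=\big ((2+\cos )*|\phi |^2\big )(x)=2+e^{-1/4}\cos x,
$$
and $\nm {\omega Vf}{L^2}\asymp \nm {e^{2|\cdo |}\widehat f}{L^2}$. Thus
every element of $M^2_{(\omega )}=M^2_{(\omega /\omega _0)}$ extends
holomorphically to the strip $|\operatorname{Im}z|<2$.

Since $1<2e^{1/4}<\cosh 2$, the function $m$ has a zero in this strip, on
the line $\operatorname{Re}z=\pi$. The Gaussian $\phi$ belongs to
$M^2_{(\omega /\omega _0)}$ and has no complex zeros, so it is not of the
form $mf$ with $f\in M^2_{(\omega )}$. Hence Theorem \ref{Thm:Main} fails
for this $\omega$. Equivalently, the conclusion of Theorem
\ref{Thm:Main}$'$ fails for the trivial weight and
$\mascB =L^2_{(\omega )}$.

\begin{thebibliography}{99}

\bibitem{AbCoTo} A. Abdeljawad, S. Coriasco, J. Toft,
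\emph{Liftings for ultra-modulation spaces, and one-parameter groups of
Gevrey type pseudo-differential operators}, arXiv:1712.04338 (2017).

\bibitem{BaGr} P. Balazs, K. Gr\"ochenig,
\emph{The lifting property for frame multipliers and Toeplitz operators},
arXiv:2506.18441 (2025).

\bibitem{BoCh} J.-M. Bony, J.-Y. Chemin,
\emph{Espaces fonctionnels associ\'es au calcul de Weyl-H\"ormander},
Bull. Soc. Math. France \textbf{122} (1994), 77--118.

\bibitem{CoTh} J. M. Combes, L. Thomas,
\emph{Asymptotic behaviour of eigenfunctions for multiparticle
Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{FeSt} C. Fefferman, E. M. Stein,
\emph{$H^p$ spaces of several variables},
Acta Math. \textbf{129} (1972), 137--193.

\bibitem{GaSa} Y. V. Galperin, S. Samarah,
\emph{Time-frequency analysis on modulation spaces $M^{p,q}_m$,
$0<p,q\le \infty$}, Appl. Comput. Harmon. Anal. \textbf{16} (2004), 1--18.

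\bibitem{GrTo1} K. Gr\"ochenig, J. Toft,
\emph{Isomorphism properties of Toeplitz operators and pseudo-differential
operators between modulation spaces},
J. Anal. Math. \textbf{114} (2011), 255--283.

\bibitem{GrTo2} K. Gr\"ochenig, J. Toft,
\emph{The range of localization operators and lifting theorems for
modulation and Bargmann-Fock spaces},
Trans. Amer. Math. Soc. \textbf{365} (2013), 4475--4496.

\bibitem{GrZi} K. Gr\"ochenig, G. Zimmermann,
\emph{Spaces of test functions via the STFT},
J. Funct. Spaces Appl. \textbf{2} (2004), 25--53.

\bibitem{Ja} S. Jaffard,
\emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur
diagonale et quelques applications},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 461--476.

\bibitem{KeSt} N. Kerzman, E. M. Stein,
\emph{The Cauchy kernel, the Szeg\"o kernel, and the Riemann mapping
function}, Math. Ann. \textbf{236} (1978), 85--93.

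\bibitem{Pe} J. Peetre,
\emph{On spaces of Triebel-Lizorkin type},
Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{To2} J. Toft,
\emph{Gabor analysis for a broad class of quasi-Banach modulation spaces},
in: Pseudo-Differential Operators and Generalized Functions,
Oper. Theory Adv. Appl. \textbf{245}, Birkh\"auser, 2015; arXiv:1404.0758.

\bibitem{To1} J. Toft,
\emph{Images of function and distribution spaces under the Bargmann
transform}, J. Pseudo-Differ. Oper. Appl. \textbf{8} (2017), 83--139.

\bibitem{ToPfTe} J. Toft, C. Pfeuffer, N. Teofanov,
\emph{Norm estimates for a broad class of modulation spaces, and continuity
of Fourier type operators}, arXiv:2407.10503 (2024).

\end{thebibliography}

\end{document}
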